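\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\head}[1]{\par\medskip\textbf{#1}:}
\newcommand{\eop}{\hfill$\square$\par\medskip}

\begin{document}

\title{The Egorov hydrodynamic type systems\\ without Riemann invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hydrodynamic type systems with two conservation laws $a_t=b_x$, $b_t=c_x$ are
considered. The characteristic velocities may be complex, multiple or
colliding, provided that each has one Jordan block. An analytic system of this
kind is shown to have an Egorov basic set of commuting flows iff the covector
$da$ is cyclic and the Haantjes tensor vanishes. Neither a conservative form nor
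the semi-Hamiltonian property is assumed. All basic sets, Egorov or not, are
obtained from one hierarchy of matrix equations, and their functional freedom is
found for every such Jordan type. Each of them is proved to be a limit of
diagonalizable semi-Hamiltonian systems.
\end{abstract}

\tableofcontents

\bigskip
\textit{keywords}: hydrodynamic type system, Egorov basic set, Haantjes tensor,
Jordan block, conjugate net, generalized hodograph method.

MSC: 35L40, 35L65, 37K10.

\section{Introduction}

Hydrodynamic type systems
\begin{equation}
\mathbf{u}_t=V(\mathbf{u})\mathbf{u}_x,\qquad \mathbf{u}=(u^1,\dots,u^N),\quad
N\geq 2,  \label{sys}
\end{equation}
with distinct characteristic velocities are well understood after the works of
B.A. Dubrovin, S.P. Novikov \cite{DN} and S.P. Tsarev \cite{Tsar}. Two
conditions make such a system integrable. The first is the vanishing of the
Haantjes tensor
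\[
\cH(X,Y)=V^2\cN(X,Y)-V\cN(VX,Y)-V\cN(X,VY)+\cN(VX,VY),
\]
where $\cN(X,Y)=[VX,VY]-V[VX,Y]-V[X,VY]+V^2[X,Y]$. It is equivalent to the
existence of Riemann invariants \cite{Haa}. The second is the semi-Hamiltonian
property. Given the first, it is equivalent to the existence of $N$ independent
conservation laws \cite{Sev}.

Recall that $h$ is a \textit{density} of a conservation law if the 1-form
$V^*dh$ is closed. Among semi-Hamiltonian systems the Egorov ones are singled
out (see \cite{PT}) by the \textit{Egorov pair}
\begin{equation}
a_t=b_x,\quad b_t=c_x,\qquad\text{i.e.}\qquad V^*da=db,\quad V^*db=dc.
\label{pair}
\end{equation}

\head{Definition} \textit{A \textbf{basic set} of} (\ref{sys}) \textit{consists
of local coordinates $a_1,\dots,a_N$ and pairwise commuting flows}
\begin{equation}
\partial_{t^k}a_n=\partial_xa_{nk}(\mathbf{a}),\qquad a_{n1}=a_n,\qquad
k,n=1,\dots,N,  \label{basic}
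\end{equation}
\textit{whose matrices $K_1=I,K_2=V,K_3,\dots,K_N$ are linearly independent at
each point. Here $t^1=x$, $t^2=t$. It is an \textbf{Egorov basic set} with the
potential $a_1$} (see \cite{Pav}) \textit{if $a_{nk}=a_{kn}$.}

\medskip
M.V. Pavlov \cite{Pav} proved that a semi-Hamiltonian system with the pair
(\ref{pair}), written in a conservative form, has an Egorov basic set computable
in quadratures. He also showed that its general solution is
$t^k=\partial h/\partial a_k$, where $h$ is a density. For $N=3$ he obtained an
explicit integrability criterion. For larger $N$ his quadratures use Riemann
invariants.

The same objects were studied by F. Magri \cite{Magri}. In his language an
operator with $\cH=0$ and the pair (\ref{pair}) is a weak Haantjes manifold,
while an Egorov basic set is a Haantjes manifold. He noted that the
diagonalizable case leads to Tsarev's theory. He also posed the problems of
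extending weak Haantjes manifolds to full ones and of classifying them.

Recent work deals with \textit{gl-regular} matrices $V$, which have one Jordan
block for each eigenvalue. Equivalently, $V$ has a \textit{cyclic} vector $e$
(the vectors $e,Ve,\dots,V^{N-1}e$ are independent), or $V^*$ has a cyclic
covector. The matrices commuting with such $V$ form the $N$ dimensional algebra
$\R[V]$ of polynomials in $V$. A. Arsie and P. Lorenzoni \cite{AL2} proved the
following conjecture of A.V. Bolsinov, A.Yu. Konyaev and V.S. Matveev
\cite{BKM1}: if a gl-regular $V$ is one of $N$ pointwise independent pairwise
commuting flows, then $\cH=0$.

Sufficient conditions are known for $F$-systems, where $V$ is an operator of
multiplication on an $F$-manifold \cite{HM,LPR}. An analytic gl-regular
$F$-system is integrable iff a certain curvature condition holds, and this
happens iff the system is conservative \cite{AL1}. A gl-regular system with
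$\cH=0$ is an $F$-system wherever its Jordan type is locally constant
\cite{BKM2}, but this can fail where eigenvalues collide \cite{AL2}. General
sufficient conditions are asked for in \cite[Section 9.4]{BKM3}.

In this paper we prove three results for analytic gl-regular systems. They hold
near every point, including the points where the Jordan type changes.

\textbf{1}. A system with the pair (\ref{pair}) has an Egorov basic set with the
potential $a$ iff $da$ is cyclic and $\cH=0$ (Theorem 2). Thus the test involves
only first derivatives of $V$. The conservative form, which is a hypothesis in
\cite{Pav} and the condition to be checked in \cite{AL1}, becomes a consequence.
This solves Magri's extension problem for analytic gl-regular operators.

\textbf{2}. Normalized Egorov basic sets are in one-to-one correspondence with
$N(N-1)/2$ arbitrary functions of two variables (Theorem 5). Those of a constant
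Jordan type with $r$ blocks depend on $N(N-3)/2+r$ such functions (Theorem 6).
For general basic sets the numbers are $N(N-1)$ and $N(N-2)+r$. For distinct
velocities this is the classical count of conjugate nets \cite{Darboux}.

\textbf{3}. Every basic set is a member of an analytic family whose other
members are generically diagonalizable and semi-Hamiltonian (Theorem 7). Such a
confluence was known for particular classes of systems (see, for instance,
\cite{KK}).

The second section introduces a multiplication of 1-forms and translates the
condition $\cH=0$ into this language. Conservation laws are constructed in the
third section. The criterion is proved in the fourth section, and the Cauchy
problem is solved in the fifth. The sixth section presents a hierarchy of matrix
equations, which replaces the Darboux system. It is used in the seventh section
to describe all basic sets, and in the eighth to study Jordan blocks. All
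statements are local. The Cauchy--Kovalevskaya theorem (existence and uniqueness
in the analytic class) is abbreviated as CK.

\section{\textit{Multiplication} of conservation laws}

Let $V$ be gl-regular with a cyclic vector $e$. We call a bilinear form $P$
\textit{balanced} if $P(VX,Y)=P(X,VY)$.

\head{Lemma 1} (cf. \cite{AL1,AL2}) \textit{Balanced forms are symmetric, and
$P\mapsto P(e,\cdot)$ is a bijection between balanced forms and covectors. Each
skew-symmetric form equals $Q(VX,Y)-Q(X,VY)$ for some symmetric $Q$.}

\head{Proof} A balanced form satisfies $P(V^ie,V^je)=P(e,V^{i+j}e)$. So it is
symmetric and is determined by $P(e,\cdot)$. Any covector $\rho$ defines the
balanced form $P(f(V)e,g(V)e)=\rho(f(V)g(V)e)$. Hence the map from symmetric to
skew-symmetric forms in the last statement has an $N$ dimensional kernel. Its
rank is then $N(N-1)/2$.\eop

In this and the next section we suppose that (\ref{pair}) holds and that $da$ is
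cyclic. For a diagonal system cyclicity means that the velocities are distinct
and the Lame coefficients $H_i$, given by $H_i^2=\partial_ia$, do not vanish.

Each covector has the form $\alpha(V^*)da$, where the polynomial $\alpha$ is
unique modulo the characteristic polynomial $\chi$ of $V$. We denote the covector
and the polynomial by the same letter and put $K_\alpha=\alpha(V)$. The
cotangent space becomes the commutative associative algebra $\cA=\R[z]/(\chi)$
(cf. \cite{Magri}), in which
\[
\alpha\beta=K_\alpha^*\beta,\qquad 1=da,\qquad z=db,\qquad z^2=dc.
\]

Covariant tensors of rank two and three form the commutative algebras
$\cA^{\otimes2}$ and $\cA^{\otimes3}$. A subscript shows the factor in which an
element is placed. So multiplication of a tensor by $\alpha_i$ applies
$K_\alpha$ to its $i$th argument. For $P=\sum\beta\otimes\gamma$ we write
$P_{ij}=\sum\beta_i\gamma_j$. In this notation $P$ is balanced iff
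$(z_1-z_2)P=0$, and therefore any multiple of a balanced form is balanced.
Square brackets denote divided differences of polynomials; for example,
\begin{equation}
\alpha_1-\alpha_2=(z_1-z_2)\,\alpha[z_1,z_2].  \label{dd}
\end{equation}
Finally, $T^-(X,Y,\dots)=T(X,Y,\dots)-T(Y,X,\dots)$.

Let $\nabla$ be a torsion-free connection. The direction of differentiation is
always the first argument, so that $d\alpha=(\nabla\alpha)^-$. The covariant
derivative of the multiplication is the tensor
\begin{equation}
B(\alpha,\beta)=\nabla(\alpha\beta)-\alpha_2\nabla\beta-\beta_2\nabla\alpha
=B(\beta,\alpha)\in\cA^{\otimes2}.  \label{B}
\end{equation}

\head{Lemma 2} \textit{There is a torsion-free connection such that
$\nabla da=\nabla db=0$ and $B(z,\beta)^-=0$ for all $\beta$. If the coordinates
$a,b,u^3,\dots,u^N$ are densities, their flat connection has these properties.}

\head{Proof} Take coordinates with $u^1=a$, $u^2=b$. A torsion-free connection
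is given by $N$ symmetric forms $\Gamma^m=\nabla du^m$. Put
$\Gamma^1=\Gamma^2=0$. Then
\[
B(z,du^m)^-=d(V^*du^m)+(z_1-z_2)\Gamma^m.
\]
This vanishes for $m=1,2$ by (\ref{pair}). By Lemma 1 multiplication by
$z_1-z_2$ is a surjective bundle map from symmetric to skew-symmetric forms. So
the other $\Gamma^m$ can be chosen, smooth or analytic together with the data,
to make it vanish too. If $u^m$ is a density, one can take $\Gamma^m=0$.\eop

A similar connection, normalized by a parallel vector field, is used in
\cite{AL1,AL2}. The two parallel covectors are specific to the Egorov case. We
fix such a connection and put $G=\nabla dc=B(z,z)$. The form $G$ is symmetric,
and $B(1,\beta)=0$.

\head{Lemma 3} \textit{The following conditions are equivalent:}

(a) $\cH=0$;

(b) $(z_1-z_2)B(z,\beta)=(\beta_1-\beta_2)G$ \textit{for all} $\beta$;

(c) $B(\beta,\gamma)^-=0$ \textit{for all} $\beta,\gamma$.

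\head{Proof} Since $\nabla z=0$, we have $B(z,\beta)(X,Y)=\beta((\nabla_XV)Y)$.
Thus $(\nabla_XV)Y$ is symmetric in $X,Y$, and
$\cN(X,Y)=(\nabla_{VX}V)Y-(\nabla_{VY}V)X$. Put $E(\beta)=\beta\circ\cN$. Then
\[
E(\beta)=(z_1-z_2)B(z,\beta),\qquad
\beta\circ\cH=E(z^2\beta)-(z_1+z_2)E(z\beta)+z_1z_2E(\beta).
\]
Substitution of (b) into the second formula gives (a). Conversely, under (a) the
sequences $E(z^k)$ and $(z_1^k-z_2^k)G$ satisfy the same second order recurrence.
They agree for $k=0,1$, so they coincide, which is (b).

By (\ref{B}) and associativity,
\[
B(z\beta,\gamma)+\gamma_2B(z,\beta)
=\nabla(z\beta\gamma)-z_2\beta_2\nabla\gamma-z_2\gamma_2\nabla\beta.
\]
The right side is symmetric in $\beta,\gamma$. Exchange them, subtract and take
the skew-symmetric part:
\begin{equation}
B(z\beta,\gamma)^--B(\beta,z\gamma)^-
=(\gamma_1-\gamma_2)B(z,\beta)-(\beta_1-\beta_2)B(z,\gamma).  \label{shift}
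\end{equation}
Under (c) the choice $\gamma=z$ gives (b). Under (b) each of the two products on
the right of (\ref{shift}) equals $(z_1-z_2)\beta[z_1,z_2]\gamma[z_1,z_2]G$, by
(\ref{dd}). Hence $B(z^k,\gamma)^-=B(1,z^k\gamma)^-=0$, which is (c).\eop

\head{Lemma 4} \textit{A 1-form $\alpha$ is the differential of a density iff
$\nabla\alpha$ is balanced. If $\cH=0$, the product of the differentials of any
two densities is closed.}

\head{Proof} We have $d\alpha=(\nabla\alpha)^-$ and
$d(z\alpha)=(z_2\nabla\alpha)^-$. Both vanish iff $\nabla\alpha$ is symmetric
and balanced, and balanced forms are symmetric anyway. If $\alpha,\beta$ are two
such 1-forms and $\cH=0$, then all three terms of
$\nabla(\alpha\beta)=B(\alpha,\beta)+\alpha_2\nabla\beta+\beta_2\nabla\alpha$
are symmetric.\eop

\section{\textit{Existence} of conservation laws}

So far only the densities $a$ and $b$ are known. We now show that the linear
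system $(z_1-z_2)\nabla\alpha=0$ has no compatibility conditions once $\cH=0$.
Introduce the curvature and a multiplier
\[
R(\alpha)=(\nabla\nabla\alpha)^-\in\cA^{\otimes3},\qquad
\Pi=(z_1-z_3)(z_2-z_3).
\]
The first identity below plays the role of the semi-Hamiltonian property. It
corresponds to the curvature condition imposed on $F$-systems in \cite{LPR,AL1}.

\head{Lemma 5} \textit{Let $\cH=0$. Then $\Pi R(\beta)=0$ for each covector
$\beta$, and $\Pi(\nabla P)^-=0$ for each field $P$ of balanced forms.}

\head{Proof} \textbf{1}. Let $\mathfrak{S}$ be the sum over cyclic permutations
of the three arguments. Put $W(\alpha,\beta)=\mathfrak{S}(\alpha_3R(\beta))$.
The Ricci identity for the multiplication tensor reads
\[
\big((\nabla B)(\alpha,\beta)\big)^-
=R(\alpha\beta)-\alpha_3R(\beta)-\beta_3R(\alpha).
\]
By Lemma 3(c) the tensor $(\nabla B)(\alpha,\beta)$ is symmetric in its last two
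arguments. So $\mathfrak{S}$ annihilates the left side. It also annihilates
$R(\alpha\beta)$, by the first Bianchi identity. Therefore
\begin{equation}
W(\alpha,\beta)=-W(\beta,\alpha).  \label{skew}
\end{equation}
The forms $1$ and $z$ are parallel, so $R(1)=R(z)=0$. Then (\ref{skew}) gives
$W(1,\beta)=W(z,\beta)=0$.

Write $W(\alpha,\beta)=\sum_{i=1}^3\alpha_iR^{(i)}$, where $R^{(3)}=R(\beta)$
and $R^{(1)},R^{(2)}$ are its cyclic permutations. We have just shown that
$\sum R^{(i)}=\sum z_iR^{(i)}=0$. Newton's interpolation formula
\[
\alpha_i=\alpha_1+\alpha[z_1,z_2](z_i-z_1)
+\alpha[z_1,z_2,z_3](z_i-z_1)(z_i-z_2),\qquad i=1,2,3,
\]
is a polynomial identity, so it holds in $\cA^{\otimes3}$. It yields
$W(\alpha,\beta)=\alpha[z_1,z_2,z_3]\,\Pi R(\beta)$. Using this and
(\ref{skew}), we obtain
\[
\Pi R(\beta)=W(z^2,\beta)=-W(\beta,z^2)=-\beta[z_1,z_2,z_3]\,W(z^2,z^2)=0.
\]

\textbf{2}. Let $P=\sum\beta\otimes\gamma$. Differentiation of
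$P(VY,Z)=P(Y,VZ)$ gives
\[
(z_2-z_3)\nabla P=\sum\big(\beta_2B(z,\gamma)_{13}-\gamma_3B(z,\beta)_{12}\big).
\]
Multiply by $z_1-z_3$, and use Lemma 3(b) and the symmetry of $P$:
\[
\Pi\nabla P=(P_{12}-P_{23})G_{13}-(z_1-z_3)\sum\gamma_3B(z,\beta)_{12}.
\]
Both $\Pi$ and $B(z,\beta)_{12}$ are invariant under the exchange of the first
two factors. Hence, again by Lemma 3(b),
\begin{align*}
\Pi(\nabla P)^-
&=(P_{12}-P_{23})G_{13}-(P_{12}-P_{13})G_{23}-(P_{13}-P_{23})G_{12}\\
&=P_{12}(G_{13}-G_{23})+P_{13}(G_{23}-G_{21})+P_{23}(G_{12}-G_{13}).
\end{align*}
By (\ref{dd}) the coefficient of $P_{ij}$ is a multiple of $z_i-z_j$. Since $P$
is balanced, all three terms vanish.\eop

Given coordinates $s^1,\dots,s^N$, we write
$\Sigma_l=\{s^{l+1}=\dots=s^N=0\}$. Suppose that for each $l$ we have an
equation resolved with respect to $\partial/\partial s^l$. To solve these
equations \textit{successively} means to solve the $l$th one on $\Sigma_l$ by
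CK, with the result of the previous step as the data on $\Sigma_{l-1}$.

\head{Theorem 1} \textit{Let an analytic system} (\ref{sys}) \textit{have the
pair} (\ref{pair}) \textit{with cyclic $da$, and let $\cH=0$. Take an analytic
curve with cyclic tangent vector. Then any analytic covector field along this
curve is the value of $dh$ for a density $h$, unique up to a constant. Thus the
densities depend on $N$ arbitrary functions of one variable.}

\head{Proof} Choose coordinates in which the curve is $\Sigma_1$. The field
$e=\partial/\partial s^1$ is cyclic, so $\partial/\partial s^k=K_{\varphi^k}e$
for some analytic 1-forms $\varphi^k$ (here $k$ is an index, and
$\varphi^1=1$). For a 1-form $\alpha$ let $P$ be the balanced form with
$P(e,\cdot)=\nabla_1\alpha$, and put $D=\nabla\alpha-P$. By Lemma 4 we must
solve
\begin{equation}
D^k:=D(\partial/\partial s^k,\cdot)=\nabla_k\alpha-\varphi^k\nabla_1\alpha=0,
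\qquad k=2,\dots,N;  \label{lin}
\end{equation}
note that $D^1=0$ identically. Uniqueness follows from CK. Let $\alpha$ be the
successive solution of (\ref{lin}), so that $D^l=0$ on $\Sigma_l$.

By Lemma 5 the tensor $T=(\nabla D)^-=R(\alpha)-(\nabla P)^-$ is annihilated by
$\Pi$. By (\ref{dd}) it is also annihilated by
$(\varphi^k_1-\varphi^k_3)(\varphi^l_2-\varphi^l_3)$. Evaluate this relation on
$(e,e,\cdot)$. Since
$T(\partial/\partial s^k,\partial/\partial s^l,\cdot)=\nabla_kD^l-\nabla_lD^k$,
the result is
\[
\nabla_kD^l-\nabla_lD^k=\varphi^k\nabla_1D^l-\varphi^l\nabla_1D^k.
\]
For $k<l$ this reduces on $\Sigma_l$ to the linear homogeneous equation
$\nabla_lD^k=\varphi^l\nabla_1D^k$. So if $D^k$ vanishes on $\Sigma_{l-1}$, it
vanishes on $\Sigma_l$. By induction all $D^k$ vanish on $\Sigma_N$.\eop

\section{The integrability criterion}

\head{Theorem 2 (criterion of integrability)} \textit{Let} (\ref{sys})
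\textit{be an analytic gl-regular system with the pair} (\ref{pair})\textit{. It
has an Egorov basic set with the potential $a$ iff $da$ is cyclic and $\cH=0$.
For a system given in the conservative form}
\begin{equation}
\partial_ta_1=\partial_xa_2,\qquad \partial_ta_k=\partial_xb_k(\mathbf{a}),
\quad k=2,\dots,N,  \label{cons}
\end{equation}
\textit{with $a=a_1$, the same is true in the $C^\infty$ class, and the basic
set is found in quadratures.}

\head{Proof} Let $da$ be cyclic and $\cH=0$. Complete $a_1=a$, $a_2=b$ to $N$
independent densities. They are provided by Theorem 1 or by (\ref{cons}). By
Lemma 4 there are functions $a_{nk}=a_{kn}$ such that
\begin{equation}
da_{nk}=da_n\,da_k\quad\text{(product in }\cA),\qquad a_{n1}=a_n.  \label{quad}
\end{equation}
The flows (\ref{basic}) have the independent matrices $K_k=K_{da_k}$, and
$K_2=V$. They commute, because
$\partial_{t^l}\partial_{t^k}\mathbf{a}=\partial_x(K_kK_l\mathbf{a}_x)$.

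Conversely, let an Egorov basic set be given. Comparison of the terms with
$\mathbf{a}_{xx}$ shows that the matrices of commuting flows commute. Hence
$K_k\in\R[V]$. The covectors $K_k^*da=da_{1k}=da_k$ form a basis, so $da$ is
cyclic and (\ref{quad}) holds. For the flat connection of the coordinates $a_k$
the form $B(da_n,da_k)$ is the Hessian of $a_{nk}$. It is symmetric, so $\cH=0$
by Lemma 3.\eop

For (\ref{cons}) everything is explicit. Let $\Theta$ be the matrix with the
rows $da_1,V^*da_1,\dots,(V^*)^{N-1}da_1$. Then
\[
K_k=\sum_{j=1}^N(\Theta^{-1})_{kj}V^{j-1},\qquad
da_{nk}=\sum_{m=1}^N(K_k)^n_m\,da_m.
\]
By Lemma 3(b) the criterion consists of the inequality $\det\Theta\neq0$ and the
relations
\begin{equation}
V^Tb_k''-b_k''V=K_k^Tb_2''-b_2''K_k,\qquad k=3,\dots,N,  \label{crit}
\end{equation}
where $b_k''$ is the Hessian matrix of $b_k$. For $N=3$ the product $da_3\,da_3$
is the 1-form denoted by $dw$ in \cite{Pav}. So (\ref{crit}) is then equivalent
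to the three equations found there.

\head{Remark} The implications (c)$\Rightarrow$(b)$\Rightarrow$(a) of Lemma 3 do
not use that $z$ generates $\cA$. For any Egorov basic set (\ref{quad}) defines
a commutative product, which is associative because the $K_k$ commute. Thus
$\cH=0$ is necessary even if $V$ is not gl-regular. On the other hand, $\cH=0$
and (\ref{pair}) alone are not sufficient. They hold for $V=u^1I$ and $a=u^1$,
but all densities of this system are functions of $u^1$.

\head{Example} The solution $b^4/8a$ of the associativity equation, obtained in
\cite{Pav}, gives the system
\[
\partial_ta_1=\partial_xa_2,\qquad
\partial_ta_2=\partial_x\Big(a_3+\frac{3a_2^2}{2a_1}\Big),\qquad
\partial_ta_3=-\partial_x\frac{a_2^3}{2a_1^2}.
\]
Here $\det\Theta=1$ and $\chi=(z-a_2/a_1)^3$. So $V$ is a single Jordan block and
cannot be diagonalized. Formula (\ref{quad}) gives $a_{33}=a_2^4/(4a_1^3)$.

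\head{Example} Theorem 2 applies to $a_t=b_x$, $b_t=(ab)_x$, since $\cH=0$
whenever $N=2$. This is not an $F$-system near the origin (cf. the two component
example in \cite{AL2}). Indeed, put $b=\mu^2-a\mu$. Then $\theta=db-\mu\,da$ is
an eigencovector of $V$. The unit $e$ of an $F$-structure would be a cyclic
vector, so $\theta(e)\neq0$. For $2\mu\neq a$ the form $\theta/\theta(e)$ would
be the differential of a canonical coordinate \cite{HM}. By continuity it would
be closed near the origin of the $(a,\mu)$ plane. This is impossible, since on
that plane $\theta=(2\mu-a)d\mu-2\mu\,da$ vanishes at the origin, while
$d\theta=da\wedge d\mu$. The same argument works for any $N$, if one adds the
equations $w^j_t=jw^j_x$, $j=1,\dots,N-2$, and takes the potential $a+\sum w^j$.

\section{The \textit{generalized} hodograph method}

By Lemma 4 each density $h$ produces the commuting flow with the matrix
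$K_{dh}$, namely $\partial_\tau a_k=\partial_xp_k$, where $dp_k=dh\,da_k$. It is
known that commuting flows yield solutions also without Riemann invariants
\cite{AL1,AL2}. Theorem 1 provides enough of them to solve the Cauchy problem by
the formula of \cite{Pav}.

\head{Theorem 3} \textit{Let} (\ref{basic}) \textit{be an analytic Egorov basic
set with gl-regular $V$. Let $\mathbf{a}^0(x)$ be analytic initial data such
that $\mathbf{a}^0_x(0)$ is cyclic. Then there is a density $h$ for which the
equations}
\begin{equation}
t^k=\frac{\partial h}{\partial a_k},\qquad k=1,\dots,N,  \label{hod}
\end{equation}
\textit{define, near $t^1=\dots=t^N=0$, the common solution of all flows}
(\ref{basic}) \textit{with these initial data.}

\head{Proof} By Theorem 1 there is a density with $dh=x\,da_1$ at the point
$\mathbf{a}^0(x)$. So (\ref{hod}) holds on the initial curve. The Hessian $P$ of
$h$ is balanced by Lemma 4. Differentiation along the curve gives
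$P(\mathbf{a}^0_x,\cdot)=da_1$. Then $P(K_\alpha\mathbf{a}^0_x,\cdot)=\alpha$
for all $\alpha$, so $P$ is invertible and (\ref{hod}) can be solved for
$\mathbf{a}$. The solution satisfies
\[
\partial_{t^k}\mathbf{a}=P^{-1}da_k=P^{-1}K_k^*da_1=K_kP^{-1}da_1
=K_k\partial_x\mathbf{a}.
\]
\eop

\section{\textit{Matrix} nets}

From now on everything is analytic and $V$ is gl-regular, but the pair
(\ref{pair}) is not assumed.

\head{Remark} A basic set exists as soon as (\ref{sys}) has $N$ independent
densities $a_n$ and $N$ pointwise independent commuting flows, with $I$ and $V$
among them. Indeed, let $\mathbf{a}_\tau=K\mathbf{a}_x$ be one of the flows, and
put $\theta=K^*da_n$. Since $KV=VK$, we have
$\partial_\tau\partial_ta_n=\partial_x\theta(\mathbf{a}_t)$ and
$\partial_t\partial_\tau a_n=\partial_t\theta(\mathbf{a}_x)$. So commutativity
gives $d\theta(V\xi,\xi)=0$ for all $\xi$. Then the skew-symmetric form
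$d\theta$ is balanced, and it vanishes by Lemma 1. In particular, the results
below cover the analytic integrable $F$-systems of \cite{AL1}.

\medskip
We regard $S=(a_{nk})$ as a point in the space of $N\times N$ matrices.

\head{Definition} \textit{An $N$ dimensional submanifold of this space is a
\textbf{matrix net} if each of its tangent spaces has the form $X\,\R[L]$, where
$X$ is invertible and $L$ is gl-regular. A surface $S(s^1,s^2)$ is
\textbf{non-characteristic} if $\partial_1S$ is invertible and
$(\partial_1S)^{-1}\partial_2S$ is gl-regular. Here
$\partial_k=\partial/\partial s^k$.}

\medskip
If $L$ has distinct real eigenvalues, the tangent space is spanned by $N$
matrices of rank one. This corresponds to the classical formula
$\partial a_{nk}/\partial r^i=\psi_i^{(n)}H_{(k)i}$ for conjugate nets (see
\cite{Darboux,Pav}).

\head{Lemma 6} \textit{The matrix $S(\mathbf{a})$ of a basic set parameterizes a
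matrix net. Conversely, let the entries $a_n=a_{n1}$ be coordinates on a matrix
net. Then the flows} (\ref{basic}) \textit{commute and have linearly independent
matrices.}

\head{Proof} The columns of $dS(\xi)$ are $K_1\xi,\dots,K_N\xi$, and the $K_k$
form a basis of $\R[V]$. So $X=dS(e)$ is invertible for a cyclic vector $e$, and
$dS(Ke)=KX$ for $K\in\R[V]$. Hence the tangent space is
$\R[V]X=X\,\R[X^{-1}VX]$.

Conversely, write a tangent space of a net as $\R[M]X$, where $M=XLX^{-1}$. Let
$X^{(k)}$ be the columns of $X$. By the assumption $K\mapsto KX^{(1)}$ is a
bijection of $\R[M]$ onto $\R^N$. Define $K_k\in\R[M]$ by $K_kX^{(1)}=X^{(k)}$.
These matrices commute, and they are independent since $X$ is invertible. Each
tangent matrix $Y=KX$ satisfies $Y^{(k)}=K_kY^{(1)}$. Thus $K_k$ is the matrix
of the $k$th flow, and the flows commute as in the proof of Theorem 2.\eop

\head{Theorem 4} \textit{The matrix equations}
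\begin{equation}
\partial_kS=\partial_1S\,\big((\partial_1S)^{-1}\partial_2S\big)^{k-1},\qquad
k=3,\dots,N,  \label{hier}
\end{equation}
\textit{are compatible. Each non-characteristic surface lies in exactly one germ
of a matrix net. This net is parameterized by the solution of} (\ref{hier})
\textit{which has the surface as its data on $\Sigma_2$. If the surface consists
of symmetric matrices, so does the net.}

\head{Proof} Put $F_k(X,Y)=X(X^{-1}Y)^{k-1}$, $L=X^{-1}Y$ and $M=YX^{-1}$. Since
$\delta L=X^{-1}(\delta Y-\delta X\,L)$ and $XL^iX^{-1}=M^i$, we have
\[
\delta F_k=\delta X\,L^{k-1}+\sum_{i+j=k-2}M^i(\delta Y-\delta X\,L)L^j
=:A_k^1\delta X+A_k^2\delta Y.
\]
The operators $A_k^p$ are polynomials in the left multiplication by $M$ and the
right multiplication by $L$. Hence they all commute. For any matrix function
$S$, with $F_k=F_k(\partial_1S,\partial_2S)$ and $p,q=1,2$, this gives the
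compatibility identity
\begin{equation}
\sum_pA_k^p\partial_pF_l=\sum_{p,q}A_k^pA_l^q\,\partial_p\partial_qS
=\sum_pA_l^p\partial_pF_k.  \label{comm}
\end{equation}

Solve (\ref{hier}) successively and put $Z_k=\partial_kS-F_k$. On $\Sigma_l$ we
have $\partial_lS=F_l$. So for $3\leq k<l$ the identity (\ref{comm}) gives there
\[
\partial_lZ_k=\partial_kF_l-\partial_lF_k
=\sum_pA_l^p\partial_p(F_k+Z_k)-\sum_pA_k^p\partial_pF_l
=\sum_pA_l^p\partial_pZ_k.
\]
As in Theorem 1, all $Z_k$ vanish by induction on $l$.

The matrix $L=(\partial_1S)^{-1}\partial_2S$ stays gl-regular near the initial
point. So $\partial_1S,\dots,\partial_NS$ form a basis of $\partial_1S\,\R[L]$,
and $S$ parameterizes a matrix net. Since $F_k(X^T,Y^T)=F_k(X,Y)^T$, symmetric
data give a symmetric solution by uniqueness in CK.

Let $\tilde S(\mathbf{u})$ parameterize another net containing the surface. If
$X,Y$ belong to one of its tangent spaces and $X$ is invertible, then $F_k(X,Y)$
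belongs to the same space. Hence
\[
F_k\big(d\tilde S(\xi),d\tilde S(\eta)\big)
=d\tilde S\big(\Phi_k(\mathbf{u},\xi,\eta)\big)
\]
with analytic $\Phi_k$. Solve
$\partial_k\mathbf{u}=\Phi_k(\mathbf{u},\partial_1\mathbf{u},\partial_2\mathbf{u})$
successively, starting from the given surface. Then
$\tilde S(\mathbf{u}(\mathbf{s}))$ is the successive solution of (\ref{hier}),
so it equals $S(\mathbf{s})$. Thus the first net lies in the second. They have
the same dimension, so the germs coincide.\eop

\head{Remark} This extension of a surface is similar in spirit to the unfolding
construction of Frobenius manifolds by C. Hertling and Yu.I. Manin \cite{HM}.
Here no flat metric or meromorphic connection is present. Other integrable matrix
equations, connected with the multicomponent KP hierarchy, can be found in
\cite{BK}.

\section{Description of \textit{all} basic sets}

Fix a real monic polynomial $\chi$ of degree $N$, with arbitrary roots. Define
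constants $C_{nk}^m$ by
\[
z^{n+k-2}\equiv\sum_{m=1}^NC_{nk}^mz^{m-1}\pmod{\chi}.
\]
We call a basic set \textit{normalized} if
\begin{equation}
a_{nk}=\sum_{m=1}^NC_{nk}^ma_m+O(|\mathbf{a}|^2).  \label{norm}
\end{equation}

Any basic set can be normalized at any point, with $\chi$ equal to the
characteristic polynomial of $V$ there. Indeed, subtract constants, and take
constant linear combinations of the densities and of the flows, so that
$da_n=(V^*)^{n-1}da_1$ and $K_k=V^{k-1}$ at this point. In the Egorov case one
keeps $a_1$ and $a_2$ and uses the same combinations for the densities and the
flows. The symmetry is then preserved.

Let $f_{nk}(a_{N-1},a_N)$ be the restriction of the remainder in (\ref{norm}) to
the plane
\begin{equation}
a_1=\dots=a_{N-2}=0.  \label{plane}
\end{equation}
Note that $f_{n1}=0$.

\head{Theorem 5} \textit{For each $\chi$, the functions $f_{nk}$ with
$1\leq n\leq N$, $2\leq k\leq N$ can be arbitrary analytic germs without constant
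and linear terms. They determine the normalized basic set uniquely. This set is
an Egorov one iff $f_{nk}=f_{kn}$ for all $n,k$. Thus normalized basic sets
correspond bijectively to $N(N-1)$ functions of two variables, and the Egorov
ones to $N(N-1)/2$ such functions.}

\head{Proof} Consider first the linear set $a_{nk}=\sum C_{nk}^ma_m$. Its
matrices are $K_k=V_0^{k-1}$, where $V_0^*da_n=da_{n+1}$ for $n<N$. Put
$s^1=a_N$, $s^2=a_{N-1}$ and $e=\partial/\partial a_N$. The matrix
$X=dS(e)=(C_{nk}^N)$ has zero entries for $n+k\leq N$ and unit entries for
$n+k=N+1$. So it is invertible. Also
$V_0e=\partial/\partial a_{N-1}+\kappa e$ with a constant $\kappa$. Hence
\begin{equation}
\partial_1S=X,\qquad \partial_2S=(V_0-\kappa)X,  \label{jet}
\end{equation}
and the image of the plane (\ref{plane}) is non-characteristic.

Adding arbitrary $f_{nk}$ does not change (\ref{jet}) at the origin. By Theorem 4
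the new surface lies in a unique matrix net. At the origin this net has the same
tangent space as the linear one. So the $a_{n1}$ are coordinates on it,
(\ref{norm}) holds, and $K_2(0)=V_0$ is gl-regular. By Lemma 6 we obtain a
normalized basic set with the given $f_{nk}$.

Any other such set parameterizes a net through the same surface, so it coincides
with this one. The statement on symmetry follows from Theorem 4 as well.\eop

The Taylor coefficients of $a_{nk}$ are computed recursively from (\ref{hier})
and the inversion of $\mathbf{s}\mapsto\mathbf{a}$. Together with Theorem 2,
this produces all analytic solutions of the overdetermined system (\ref{crit}).
It also produces all analytic weak Haantjes manifolds with cyclic $da$. Note
that we count basic sets. Different Egorov basic sets of one system with a given
potential differ by the choice of the densities $a_3,\dots,a_N$. By Theorem 1
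this choice involves functions of one variable only.

\section{Jordan blocks and their \textit{confluence}}

Theorem 5 puts no restriction on how the multiple roots of $\chi$ split away
from the origin. Let us now select the systems for which they do not split.

\head{Theorem 6} \textit{Let $N\geq3$, and let $\chi$ have $r$ distinct complex
roots. The Jordan type of $V$ is constant near the origin iff it is constant on
the plane} (\ref{plane})\textit{. The normalized basic sets with this property
depend on $N(N-2)+r$ arbitrary functions of two variables, and the Egorov ones
on $N(N-3)/2+r$. In both cases there are also $N-r$ arbitrary functions of one
variable.}

\head{Proof} \textbf{1}. Let $S$ be the solution of (\ref{hier}) and
$L=(\partial_1S)^{-1}\partial_2S$. By the proof of Lemma 6,
$\R[V]\,\partial_1S=\partial_1S\,\R[L]$. So the algebras $\R[V]$ and $\R[L]$ are
isomorphic, and $V$, $L$ have Jordan blocks of the same sizes.

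Cross-differentiation of $\partial_2S=\partial_1S\,L$ and
$\partial_kS=\partial_1S\,L^{k-1}$ gives
\[
\partial_kL=\partial_2(L^{k-1})+(\partial_1L)L^{k-1}-\partial_1(L^{k-1})L.
\]
Multiply by $L^{m-1}$ and take the trace. For $q_m=\frac1m\operatorname{tr}L^m$
we obtain
\begin{equation}
\partial_kq_m=(k-1)\partial_2q_{m+k-2}-(k-2)\partial_1q_{m+k-1}.  \label{tr}
\end{equation}
All $q_m$ are universal polynomials in $q_1,\dots,q_N$. So the equations with
$m\leq N$ form a closed system.

Suppose that on $\Sigma_2$ the eigenvalues $\lambda_1,\dots,\lambda_r$ of $L$
have constant multiplicities $n_1,\dots,n_r$. Then they are analytic there.
Extend them by solving successively the scalar equations
\[
\partial_k\lambda=(k-1)\lambda^{k-2}\partial_2\lambda
-(k-2)\lambda^{k-1}\partial_1\lambda.
\]
The functions $\frac1m\sum n_i\lambda_i^m$ form the successive solution of
(\ref{tr}) with the same data as $q_m$. So they equal $q_m$, and the
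multiplicities are $n_1,\dots,n_r$ in a full neighbourhood. Since $L$ is
gl-regular, they determine its Jordan type. This proves the first statement.

\textbf{2}. Near a given real monic polynomial with $r$ distinct roots, the
polynomials with the same multiplicities form an analytic submanifold of
codimension $N-r$. Thus we have $N-r$ equations on the first derivatives of the
$f_{nk}$, which are satisfied at the origin. We claim that at the origin
$q_1,\dots,q_N$ are independent functions of the derivatives $\partial_2f_{nk}$.
It is enough to use symmetric variations of $\partial_2S$ with zero first row and
column.

Both matrices in (\ref{jet}) are symmetric. So at the origin $L=V_0^T-\kappa$,
and the matrices $L^jX^{-1}$ are symmetric. We have
$\delta q_m=\operatorname{tr}\big(L^{m-1}X^{-1}\delta(\partial_2S)\big)$. A
linear relation between these differentials would give a nonzero symmetric
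matrix $g(L)X^{-1}$, with $\deg g<N$, which vanishes outside its first row and
column. The image of such a matrix has dimension at most two and contains the
first basis vector. It is also invariant under $V_0^T$. This is impossible,
since the first basis vector is cyclic for $V_0^T$ and $N\geq3$.

Hence the $N-r$ equations can be resolved with respect to $N-r$ of the
derivatives $\partial_2f_{nk}$. By CK the corresponding $N-r$ functions are
determined by their values at $s^2=0$. These values and all remaining $f_{nk}$
are arbitrary germs without constant and linear terms. Subtracting $N-r$ from
the numbers in Theorem 5 gives the result.\eop

An arbitrary perturbation of $V$ splits the Jordan blocks, but for $N\geq3$ it
generally destroys integrability. Theorem 5 allows us to keep integrability,
because $\chi$ and the $f_{nk}$ can be varied independently.

\head{Theorem 7} \textit{Each analytic basic set with gl-regular $V$ is the
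member $\varepsilon=0$ of a family of basic sets $a_{nk}(\mathbf{a},\varepsilon)$,
analytic near $\mathbf{a}=0$, $\varepsilon=0$, with the following properties.}

(i) \textit{For small $\varepsilon\neq0$ the characteristic velocities are
distinct at the origin, and hence outside a proper analytic subset. There the
system has Riemann invariants (complex ones for complex velocities) and is
semi-Hamiltonian.}

(ii) \textit{If the eigenvalues of $V(0)$ are real, these systems are strictly
hyperbolic near the origin.}

(iii) \textit{If the given set is an Egorov one, so are all members of the
family. In this case each density of the given system extends analytically in
$\varepsilon$.}

\head{Proof} Normalize the set and write $\chi=\prod_i(z-v_i)^{n_i}$. The
polynomial
\[
\chi_\varepsilon=\prod_{i=1}^r\prod_{j=1}^{n_i}(z-v_i-j\varepsilon)
\]
is real. For small $\varepsilon\neq0$ its roots are simple, and they are real if
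the $v_i$ are. Apply Theorem 5 to $\chi_\varepsilon$ and the unchanged functions
$f_{nk}$. The construction uses only CK and the inverse function theorem, and
$\varepsilon$ can be treated there as one more independent variable. So the
family is jointly analytic. At $\varepsilon=0$ it is the given set, by
uniqueness.

The characteristic polynomial at the origin is $\chi_\varepsilon$. This gives
(ii) and the first part of (i). We have $\cH=0$ by Theorem 2 in the Egorov case,
and in general by the theorem of \cite{AL2} stated in the Introduction. So
Riemann invariants exist where the velocities are distinct \cite{Haa}. Being
conservative, the system is semi-Hamiltonian there \cite{Sev}.

The symmetry of the $f_{nk}$ does not depend on $\varepsilon$. A density is
extended by Theorem 1, with the same data on a fixed curve and with
$\varepsilon$ as a parameter. This proves (iii).\eop

Thus, in the analytic gl-regular class, every system with a basic set arises by
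confluence from Tsarev's systems. No singular change of the field variables is
needed in the limit.

\end{document}
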